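\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\frob}[1]{\left\|#1\right\|_F}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\QNE}{\mathrm{QNE}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\title{Testing quantum expanders is co-QMA-complete\\ down to the Ramanujan bound}
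\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bookatz, Jordan, Liu and Wocjan showed that it is QMA-hard to tell whether a mixture of
$D$ unitary circuits has second singular value above $0.98$ or below $0.85$, where $D$ is
a large constant. We find the exact threshold for this problem. For every $D\ge3$ and
$\varepsilon>0$, it is QMA-hard to tell a channel that fixes a pure state from one whose
second singular value is at most $2\sqrt{D-1}/D+\varepsilon$. Below $2\sqrt{D-1}/D$ the
problem is in P. The reduction is deterministic for $D=3,5,9,17,\dots$, and randomized
with one-sided error for the other degrees. We also show that the problem stays hard, with
constant degree and a constant promise gap, when each unitary is a single layer of local
gates on a line.
\end{abstract}

\section{Introduction}

Consider a channel that applies one of $D$ unitaries, chosen uniformly at random. It is a
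quantum expander if it shrinks every traceless matrix by a factor $\kappa<1$ in Frobenius
norm \cite{Has07,BST10}. As for graphs, the degree limits the contraction. In large
dimension, $\kappa$ cannot be appreciably smaller than the Ramanujan bound
\[
\kappa_D=\frac{2\sqrt{D-1}}{D},
\]
and random unitaries approach this value \cite{Has07,Pis14}. Efficient constructions that
attain or approach it have recently been found for certain degrees \cite{IJJS26,Jain26}.

Bookatz, Jordan, Liu and Wocjan \cite{BJLW12} asked how hard it is to check that a given
list of circuits forms an expander. They proved that the complementary ``quantum
non-expander'' problem is QMA-complete. Their hard instances have $\kappa>0.98$ or
$\kappa<0.85$, their degree is $64$ times that of an auxiliary expander, and their circuits
have polynomial depth. General amplification methods widen the gap at the expense of the
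degree. For example, the method of Jeronimo, Mittal, Roy and Wigderson \cite{JMRW22}
reaches contraction $D^{-1/2+o(1)}$ as $D\to\infty$. We know of no stronger hardness
result. In particular, these results leave open whether expanders of small degree,
expanders of nearly optimal quality, or expanders made of shallow circuits can be certified
efficiently.

We give evidence against all three possibilities. Our main result is that, for every
$D\ge3$ and every constant $\beta\in(\kappa_D,1)$, it is QMA-hard to distinguish $\kappa=1$
from $\kappa\le\beta$. The problem is in P for $\beta<\kappa_D$, and there are no expanders
of degree at most two. The reduction is deterministic when $D-1$ is a power of two, which
includes the smallest degree $D=3$. For the other degrees it is randomized, with one-sided
error.

The reduction takes the circuits of an arbitrary expander and edits them gate by gate,
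adding neither qubits nor Kraus operators. On a NO instance the unitaries change by an
exponentially small amount. On a YES instance they acquire a common fixed vector. Circuits
that are close to the identity on NO instances go back to the non-identity check of
Janzing, Wocjan and Beth \cite{JWB05}. Rosgen \cite{Ros11} used a verifier to switch
between two given channels, but that reduction introduces and discards qubits, so it
preserves neither unitarity nor the degree. We also need Ramanujan expanders on the full
state space of a register of qubits, with no work qubits. The circuits of
\cite{IJJS26,Jain26} use work registers, so we build suitable ones from Morgenstern's
graphs \cite{Mor94} by Harrow's method \cite{Har08}.

Our second result is that distinguishing $\kappa=1$ from $\kappa\le\beta_0$, for an
absolute constant $\beta_0<1$, is QMA-hard for $24$ unitaries of depth one on a line.
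Expanders of depth one were constructed by Anshu, Balasubramanian, Haferkamp, Harrow and
Tan \cite{ABHHT26} from expanding generators for $\mathrm{SL}_{3s}(\F_2)$ of the kind
introduced by Kassabov \cite{Kas07}; see also \cite{LH26}. We use such generators to spread
the effect of one violated constraint along the whole line.

\section{Preliminaries}

\subsection{The problem at fixed degree}

Let $U_1,\dots,U_D$ be unitaries on $m\ge1$ qubits, and let $N=2^m$. They define the
$D$-regular channel $\Phi$ and its contraction factor $\kappa$:
\[
\Phi(A)=\frac1D\sum_{d=1}^D U_dAU_d^\dagger,\qquad
\kappa(U_1,\dots,U_D)=\max_{\Tr A=0,\ \frob{A}=1}\frob{\Phi(A)}.
\]
Here $\frob{\cdot}$ is the Frobenius norm, and $\|\cdot\|$ will denote the operator norm.
Global phases of the $U_d$ do not affect $\Phi$. By the triangle inequality,
\begin{equation}\label{eq:lip}
|\kappa(U_1,\dots,U_D)-\kappa(W_1,\dots,W_D)|\le2\max_d\|U_d-W_d\|.
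\end{equation}
If every $U_d$ fixes a unit vector $\ket v$, then $\Phi$ fixes the nonzero traceless matrix
$\proj v-I/N$, and so $\kappa=1$.

Unless stated otherwise, circuits use the gate set $\calG=\{H,T,\mathrm{CNOT}\}$. The
inverses of these gates, and the $X$ and Toffoli gates, are exact products of gates from
$\calG$. As in \cite{BJLW12}, circuits have no work qubits: the channel must mix every
qubit that they touch.

\begin{definition}[Quantum non-expander at fixed degree]
Fix $D$ and constants $0<\beta<\alpha<1$. An instance of $\QNE(D,\alpha,\beta)$ consists of
circuits $U_1,\dots,U_D$ on a common register of qubits. The task is to decide whether
$\kappa>\alpha$ (YES) or $\kappa\le\beta$ (NO), given that one of these holds.
\end{definition}

This problem is in QMA by \cite[Section 3]{BJLW12}. We prove the following two theorems, in
which $x$ denotes the input to the reduction.

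\begin{theorem}\label{thm:main}
Fix $D\ge3$ and $0<\beta<\alpha<1$.
\begin{enumerate}
\item[(a)] If $\beta<\kappa_D$, then $\QNE(D,\alpha,\beta)$ is in P.
\item[(b)] If $\beta>\kappa_D$ and $D-1$ is a power of two, then $\QNE(D,\alpha,\beta)$ is
QMA-complete under deterministic polynomial-time many-one reductions. The NO instances
produced satisfy $\kappa\le\kappa_D+2^{-|x|}$.
\item[(c)] If $\beta>\kappa_D$ and $D$ is arbitrary, then $\QNE(D,\alpha,\beta)$ is
QMA-complete under randomized polynomial-time many-one reductions that never err on YES
instances and err with probability at most $2^{-|x|}$ on NO instances.
\end{enumerate}
In (b) and (c), the YES instances produced have a common fixed vector.
\end{theorem}

A \emph{local layer} on a line of qubits is a product of gates with disjoint supports, each
acting on at most $9$ qubits within an interval of $32$. A local layer is a
nearest-neighbor circuit of constant depth.

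\begin{theorem}\label{thm:depth}
There are a constant $\beta_0<1$ and a finite gate set for which the following problem is
QMA-complete under deterministic reductions: given $24$ local layers, decide whether they
have a common fixed vector or satisfy $\kappa\le\beta_0$.
\end{theorem}

\begin{remark}
For $D\le2$ one always has $\kappa=1$. Indeed, some nonzero traceless $A$ commutes with
$U_1^\dagger U_2$, and then $U_1AU_1^\dagger=U_2AU_2^\dagger$.
\end{remark}

\subsection{Quantum Merlin-Arthur with perfect completeness}

A verifier is a circuit $V$ on a witness register $\calW$ of $n_w\ge1$ qubits and an
ancilla register $\calA$ of $n_a$ qubits. It determines two projectors on
$\calW\otimes\calA$:
\[
P=V^\dagger\proj{1}_{\mathrm{out}}V,\qquad Q=I_{\calW}\otimes\proj{\zero}_{\calA}.
\]
A witness $\ket\psi$ is accepted with probability $\|P\ket\psi\ket\zero\|^2$. The largest
acceptance probability is therefore $\|PQ\|^2$.

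\begin{theorem}[Grewal and Rudolph \cite{GR26}; see also \cite{LV26}]\label{thm:GR}
Every problem in QMA has a polynomial-time uniform family of verifiers, built from
Hadamard, $X$ and Toffoli gates, with the following properties. On a YES instance some
witness is accepted with probability $1$. On a NO instance every witness is accepted with
probability at most $1/2$.
\end{theorem}

We rewrite these verifiers over $\calG$. Running $r$ copies in parallel, and accepting only
if all of them accept, replaces the acceptance operator by its $r$th tensor power. This
preserves perfect completeness and gives $\|PQ\|\le2^{-r/2}$ on NO instances.

\section{Below the Ramanujan bound the problem is in P}\label{sec:easy}

Theorem~\ref{thm:main}(a) follows from the quantum Alon--Boppana bound \cite{Has07,Pis14}.
We recall its proof because the trace formula is needed again in the appendix.

As a linear map on matrices, $\Phi$ equals $\frac1D\sum_dU_d\otimes\overline{U}_d$. Hence
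\begin{equation}\label{eq:trace}
\Tr\big[(\Phi^\dagger\Phi)^\ell\big]=\frac1{D^{2\ell}}\sum_{d_1,\dots,d_{2\ell}}
\Big|\Tr\big[U_{d_1}^\dagger U_{d_2}\cdots U_{d_{2\ell-1}}^\dagger U_{d_{2\ell}}\big]\Big|^2.
\end{equation}
The left side is at most $1+N^2\kappa^{2\ell}$. On the right, a sequence contributes $N^2$
whenever it can be erased by repeatedly deleting two equal adjacent indices. The fraction
$p_\ell$ of such sequences is the probability that the random walk on the $D$-regular tree
is at its starting point after $2\ell$ steps. Thus
\[
\kappa^{2\ell}\ge p_\ell-N^{-2}.
\]
Kesten \cite{Kes59} showed that $p_\ell^{1/2\ell}\to\kappa_D$. If $\beta<\kappa_D$, fix
$\ell$ with $p_\ell>\beta^{2\ell}$. There are then no NO instances on more than some
constant number $m_0$ of qubits. The algorithm answers YES if $m>m_0$. Otherwise it
multiplies out matrices of constant size and computes $\kappa$ to within
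$(\alpha-\beta)/3$.

\section{Two technical tools}

\subsection{Expanders without work qubits}

The following propositions supply the expanders that the reduction will edit. They are
proved in the appendix.

\begin{proposition}\label{prop:det}
Fix $D=2^k+1$ with $k\ge1$. Given $t\ge1$ and $\varepsilon\in(0,1/2]$, a deterministic
algorithm running in time $\mathrm{poly}(t,\log(1/\varepsilon))$ outputs $D$ circuits on
$m\ge t$ qubits with $\kappa\le\kappa_D+\varepsilon$.
\end{proposition}

\begin{proposition}\label{prop:rand}
Fix $D\ge3$ and $\varepsilon>0$. Given a sufficiently large $m$, a randomized algorithm
running in time $\mathrm{poly}(m)$ outputs $D$ circuits on $m$ qubits that satisfy
$\kappa\le\kappa_D+\varepsilon$ with probability at least $1-2^{-m}$.
\end{proposition}

\subsection{A swap controlled by the verifier}

We would like to apply a swap only when the ancillae are zero and the verifier accepts.
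These two conditions do not commute, and we have no clean qubit in which to record either
one. A group commutator deals with both difficulties. The same device appears in
Barrington's theorem \cite{Bar89} and in the constructions with borrowed qubits of
\cite{BBC95}.

\begin{lemma}\label{lem:swap}
Let $V$ be a verifier with $|V|$ gates. Let $z$ be a qubit outside $\calW\otimes\calA$, and
let $S$ be a product of at most two disjoint swaps of qubits outside $\calW$, $\calA$ and
$z$. One can efficiently construct a circuit $C$ of size $O(|V|+n_a)$, with no work qubits,
such that:
\begin{enumerate}
\item[(i)] $\|C-I\|\le8\|PQ\|$;
\item[(ii)] if $V$ accepts $\ket\psi$ with probability $1$, then for every state
$\ket\phi$ of the remaining qubits,
\[
C\,\ket\psi\ket\zero\ket0_z\ket\phi=\ket\psi\ket\zero\ket0_z\,S\ket\phi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define two unitary involutions and their commutator:
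\[
F=I+P\otimes(X_z-I),\qquad R=I+Q\otimes\proj1_z\otimes(S-I),\qquad C=RFRF.
\]
To implement $F$, apply $V$, a CNOT from the output qubit to $z$, and $V^\dagger$. The
operator $R$ applies $S$ when $\calA$ is zero and $z$ is one. It is a product of $X$ gates
and at most six multiply controlled NOT gates. Each of the latter takes $O(n_a)$ Toffoli
gates, given one extra qubit whose state is arbitrary and is restored afterwards
\cite[Section 7]{BBC95}. A qubit of $\calW$ serves this purpose.

For (i), both $(F-I)(R-I)$ and its adjoint $(R-I)(F-I)$ have norm at most $4\|PQ\|$. Hence
$\|RF-FR\|\le8\|PQ\|$. Since $F^2=R^2=I$, we have $C-I=(RF-FR)RF$, and (i) follows.

For (ii), both $P$ and $Q$ fix $\ket\psi\ket\zero$. The first $F$ therefore sets $z$ to one,
and the first $R$ applies $S$. The second $F$ returns $z$ to zero, and the second $R$ does
nothing.
\end{proof}

\section{Above the Ramanujan bound the problem is QMA-hard}\label{sec:hard}

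\subsection{The reduction}

The reduction rests on the following statement, which makes no assumption about the
structure of the circuits being edited.

\begin{proposition}\label{prop:plant}
Let $V$ be a verifier. Let $W_1,\dots,W_D$ be circuits on $m\ge3(n_w+n_a+4)$ qubits, with at
most $M$ gates each. In polynomial time one can compute circuits $U_1,\dots,U_D$ on the same
$m$ qubits such that:
\begin{enumerate}
\item[(i)] $\|U_d-W_d\|\le16M\|PQ\|$ for every $d$;
\item[(ii)] if $V$ accepts some witness with probability $1$, then $U_1,\dots,U_D$ have a
common fixed vector.
\end{enumerate}
\end{proposition}

The idea is that every gate in $\calG$ has a fixed vector. The gate $T$ fixes $\ket0$, CNOT
fixes $\ket{00}$, and $H$ fixes $\ket h=\cos\frac\pi8\ket0+\sin\frac\pi8\ket1$. When a valid
witness is present, we feed each gate its fixed vector in place of its intended input.

Choose three disjoint blocks among the $m$ qubits. Each block consists of a copy of
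$\calW\otimes\calA$, a qubit $z$, and three \emph{spare} qubits $e_1,e_2,e_3$. A gate $g$ of
$W_d$ acts on at most two qubits, so it misses at least one block. Take the first such
block. Let $S_g$ swap the qubits of $g$ with spare qubits of that block: with $e_1$ if $g$
is $T$, with $e_1,e_2$ if $g$ is CNOT, and with $e_3$ if $g$ is $H$. Let $C_g$ be the
circuit of Lemma~\ref{lem:swap} for $S_g$, formed from the registers $\calW,\calA,z$ of the
same block. We obtain $U_d$ from $W_d$ by replacing every gate $g$ with
\[
\widetilde g=C_g^\dagger\,g\,C_g.
\]

\subsection{The NO case}

Lemma~\ref{lem:swap}(i) gives $\|\widetilde g-g\|\le2\|C_g-I\|\le16\|PQ\|$. Adding these
errors over the gates of $W_d$ proves Proposition~\ref{prop:plant}(i). The bound is in
operator norm, so it holds whatever the ancillae and spare qubits contain. By
Eq.~\eqref{eq:lip},
\begin{equation}\label{eq:no}
\kappa(U_1,\dots,U_D)\le\kappa(W_1,\dots,W_D)+32M\|PQ\|.
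\end{equation}

\subsection{The YES case}

Suppose that $\ket\psi$ is accepted with probability $1$. Let $\ket v$ be the product state
in which each of the three blocks holds
\[
\ket\psi_{\calW}\,\ket\zero_{\calA}\,\ket0_z\,\ket0_{e_1}\ket0_{e_2}\ket h_{e_3}
\]
and all other qubits are zero. By Lemma~\ref{lem:swap}(ii), $C_g\ket v=S_g\ket v$. In this
state the qubits of $g$ hold a fixed vector of $g$, unentangled with the rest. Therefore
$gC_g\ket v=C_g\ket v$, that is, $\widetilde g\ket v=\ket v$. Each $U_d$ is a product of
operators $\widetilde g$, so it fixes $\ket v$. This proves
Proposition~\ref{prop:plant}(ii).

\subsection{Choice of parameters}

We now prove Theorem~\ref{thm:main}(b) and (c). Let $x$ be an instance of a problem in QMA,
and let $V$ be the $r$-fold repetition of its verifier from Theorem~\ref{thm:GR}. Fix a
rational $\varepsilon_0$ with $0<\varepsilon_0\le\beta-\kappa_D$.

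For (b), set $\varepsilon=\frac12\min(\varepsilon_0,2^{-|x|})$ and take $W_1,\dots,W_D$ from
Proposition~\ref{prop:det}. For (c), set $\varepsilon=\varepsilon_0/2$ and take them from
Proposition~\ref{prop:rand}. In both cases ask for at least $3(n_w+n_a+4)+|x|$ qubits. The
gate count $M$ is bounded by a fixed polynomial in $|x|$ and $r$. We can therefore choose
$r=\mathrm{poly}(|x|)$ so that $32M2^{-r/2}\le\varepsilon$.

Now apply Proposition~\ref{prop:plant}. On a YES instance the output has a common fixed
vector, whatever the $W_d$ are, so $\kappa=1>\alpha$. On a NO instance Eq.~\eqref{eq:no}
gives $\kappa\le\kappa_D+2\varepsilon\le\beta$. In (c), this conclusion fails with
probability at most $2^{-m}\le2^{-|x|}$. This completes the proof of
Theorem~\ref{thm:main}.

\begin{remark}
Perfect completeness is needed here only to make the fixed vector exact. Suppose that
$\ket\psi$ is rejected with probability $\eta^2$. Replacing the four copies of $F$ in
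$\widetilde g$ by $X_z$ gives an operator that fixes $\ket v$, at a cost of at most $2\eta$
for each copy. Hence $\|U_d\ket v-\ket v\|\le8M\eta$ and $\kappa\ge1-O(M\eta)$. Ordinary
error reduction for QMA thus suffices for every constant $\alpha<1$.
\end{remark}

\section{The problem is QMA-hard at depth one}\label{sec:depth}

\subsection{The reduction}

In \cite{BJLW12}, a failed verification disturbs one indicator qubit, which then controls an
expander on all the other qubits. A local layer cannot carry out such a control. We replace
the indicator by a long string of flags, interleaved with the data. A violated constraint
makes this string nonzero. Invertible linear maps then randomize it, and it serves as the
key of a Pauli one-time pad on the data. The zero string is fixed by all of these linear
maps and leaves the data alone.

We need two known results. The first is the hardness of quantum 2-SAT on a line, due to
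Nagaj \cite[Section 4.3]{Nag08} following Aharonov, Gottesman, Irani and Kempe
\cite{AGIK09}. Applied to the verifiers of Theorem~\ref{thm:GR}, it reads as follows.

\begin{theorem}\label{thm:line}
An instance $x$ of a problem in QMA can be mapped in polynomial time to a number
$\gamma\in(0,1]$ with $\gamma\ge1/\mathrm{poly}(|x|)$ and projectors $h_1,\dots,h_{n-1}$
from a fixed finite list, where $h_j$ acts on sites $j$ and $j+1$ of a line of
$11$-dimensional sites. On a YES instance some state is annihilated by every $h_j$. On a NO
instance $\sum_jh_j\succeq\gamma I$.
\end{theorem}

We store each site in four qubits, and let $h_j$ act as the identity when either of its
sites is in an unused level. This preserves both promises.

Let $P_0$ and $P_1$ be the products of the projectors $I-h_j$ over even and odd $j$,
respectively. We amplify these two layers by taking tensor powers; compare
\cite{AALV09,BMVZ25}. Since $\sum_jh_j\preceq n(2I-P_0-P_1)$, a NO instance has
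$\|P_0+P_1\|\le2-\gamma/n$. If $c=\|P_1P_0\|>0$, choose unit vectors $u_i$ in the range of
$P_i$ with $\langle u_0,u_1\rangle=c$. The Rayleigh quotient of $P_0+P_1$ at $u_0+u_1$ is at
least $1+c$. Hence $c\le1-\gamma/n$.

Place $\lceil n/\gamma\rceil$ copies of the chain end to end, padding each to even length
and putting the zero projector on all new edges. This replaces $P_0$ and $P_1$ by their
tensor powers. From now on $n$ denotes the length of the new chain, and on NO instances
\begin{equation}\label{eq:angle}
\|P_1P_0\|\le\tfrac12.
\end{equation}

The second result concerns elementary matrices. Write a string $f\in\F_2^{3s}$ as
$(f_1,f_2,f_3)$ with $f_i\in\F_2^s$. For $i\ne j$ and an $s\times s$ matrix $a$ over $\F_2$,
let $e_{ij}(a)$ be the map that adds $af_j$ to $f_i$. Let $J$ have ones just above the
diagonal and zeros elsewhere. Let $\Sigma$ consist of the $18$ maps $e_{ij}(a)$ with
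$a\in\{I,J,J^{\mathsf T}\}$.

\begin{lemma}\label{lem:T}
There is a constant $K\ge1$, independent of $s$, such that for every unitary representation
$\pi$ of $\mathrm{GL}_{3s}(\F_2)$, every vector $\xi$ and every group element $g$,
\[
\|\pi(g)\xi-\xi\|\le K\max_{\sigma\in\Sigma}\|\pi(\sigma)\xi-\xi\|.
\]
\end{lemma}

\begin{proof}
Ershov and Jaikin-Zapirain \cite{EJ10} proved that the elementary group
$\mathrm{EL}_3(\mathcal R)$ has property (T) for every finitely generated unital ring
$\mathcal R$. Take the free ring $\mathcal R=\F_2\langle y_1,y_2\rangle$. The matrices
$e_{ij}(1),e_{ij}(y_1),e_{ij}(y_2)$ generate $\mathrm{EL}_3(\mathcal R)$, so they have a
positive Kazhdan constant $c_0\le2$. Splitting off the invariant part of $\xi$ gives the
stated inequality for this group, with $K=2/c_0$.

The matrices $J$ and $J^{\mathsf T}$ generate the full matrix ring, since
$I-J^{\mathsf T}J$ is a matrix unit and the others are its shifts. The maps $e_{ij}(a)$,
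with $a$ arbitrary, generate all elementary transvections and hence
$\mathrm{GL}_{3s}(\F_2)$. Thus $y_1\mapsto J$, $y_2\mapsto J^{\mathsf T}$ induces a
surjection onto $\mathrm{GL}_{3s}(\F_2)$ that takes the generators to $\Sigma$. Pull $\pi$
back along it.
\end{proof}

We can now describe the channel. The chain has $s=4n$ data qubits. After data qubit $k$ we
insert three flag qubits $f_{1,k},f_{2,k},f_{3,k}$. The $24$ unitaries are the identity and
the following.
\begin{enumerate}
\item The $18$ permutations $\ket f\mapsto\ket{\sigma f}$ of the flags, for
$\sigma\in\Sigma$. Each is a product of disjoint CNOT gates.
\item The gate $Z$ on the flag $f_{1,1}$.
\item The product over $k$ of the controlled-$X$ gates from $f_{1,k}$ to data qubit $k$, and
the corresponding product of controlled-$Z$ gates.
\item The two checking layers
\[
Y_p=\prod_{j\equiv p\ (\mathrm{mod}\ 2)}
\big[(I-h_j)\otimes I+h_j\otimes X_{f_{1,4j}}\big],\qquad p=0,1.
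\]
\end{enumerate}
Each of these is a local layer and an involution, and the gates come from a fixed finite
set. Membership in QMA again follows from \cite{BJLW12}, so it remains to check the two
cases.

\subsection{The NO case}

Fix a traceless matrix $A$ with $\frob A=1$. For a unitary $U$, put
$\delta(U)=\frob{UAU^\dagger-A}$. Then $\delta(UU')\le\delta(U)+\delta(U')$ and
$\delta(U^\dagger)=\delta(U)$. Let
\[
\eta=K\max_{1\le d\le24}\delta(U_d).
\]
We will show that $\eta\ge1/104$.

We first bound $\delta$ on four groups of unitaries. Apply Lemma~\ref{lem:T} to the
conjugation action of the flag permutations. It gives $\delta(g)\le\eta$ for every
$g\in\mathrm{GL}_{3s}(\F_2)$. Every phase operator $\ket f\mapsto(-1)^{w\cdot f}\ket f$ with
$w\ne0$ is conjugate, under this group, to the gate in item 2. So $\delta\le3\eta$ on the
group of these phase operators.

For a linear map $B:\F_2^{3s}\to\F_2^s$, define
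\[
X_B=\sum_fX^{Bf}\otimes\proj f,\qquad Z_B=\sum_fZ^{Bf}\otimes\proj f,
\]
where the Pauli strings act on the data. If $B$ is surjective, these operators are conjugate
under $\mathrm{GL}_{3s}(\F_2)$ to the layers in item 3, so they have $\delta\le3\eta$.
Every $B$ is a sum of two surjections. To see this, choose $B'$ that is bijective on an
$s$-dimensional subspace of $\ker B$, and write $B=B'+(B+B')$. Hence
$\delta(X_B),\delta(Z_B)\le6\eta$ for all $B$.

Let $\calT_1,\dots,\calT_4$ average the conjugation action over the phase operators, the
$X_B$, the $Z_B$, and $\mathrm{GL}_{3s}(\F_2)$, respectively. None of them increases the
Frobenius norm, so
\[
\frob{\calT_4\calT_3\calT_2\calT_1(A)-A}\le\sum_{i=1}^4\frob{\calT_i(A)-A}
\le(3+6+6+1)\eta=16\eta.
\]
The matrix $\calT_1(A)$ has the form $\sum_fA_f\otimes\proj f$. If $f\ne0$ and $B$ is
uniform, then $Bf$ is uniform. Thus $\calT_3\calT_2$ averages $A_f$ over all Pauli strings
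and turns it into a multiple of the identity. Finally $\calT_4$ makes these multiples equal,
because $\mathrm{GL}_{3s}(\F_2)$ is transitive on nonzero strings. There are therefore a
scalar $\mu$ and a matrix $A'$ on the data such that
\begin{equation}\label{eq:form}
\frob{A-\mu I-A'\otimes\proj\zero}\le16\eta.
\end{equation}

We next use the checking layers to bound $A'$. Since $\delta(Y_p)\le\eta$,
Eq.~\eqref{eq:form} gives
\[
\frob{Y_p\big(A'\otimes\proj\zero\big)Y_p^\dagger-A'\otimes\proj\zero}\le33\eta.
\]
Take the block in which the flags are zero on both sides. As $\bra\zero Y_p\ket\zero=P_p$,
we obtain $\frob{P_pA'P_p-A'}\le33\eta$ for $p=0,1$. Now write
\[
A'=(A'-P_1A'P_1)+P_1(A'-P_0A'P_0)P_1+P_1P_0A'P_0P_1.
\]
By Eq.~\eqref{eq:angle}, $\frob{A'}\le66\eta+\frac14\frob{A'}$, and so $\frob{A'}\le88\eta$.
Equation~\eqref{eq:form} then yields $\frob{A-\mu I}\le104\eta$. On the other hand, $A$ is
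orthogonal to $I$, so $\frob{A-\mu I}\ge1$. This proves that $\eta\ge1/104$.

The $U_d$ are involutions, so $\Phi$ is self-adjoint, and
\[
1-\Tr\big[A^\dagger\Phi(A)\big]=\frac1{48}\sum_{d=1}^{24}\delta(U_d)^2
\ge\frac1{48\,(104K)^2}.
\]
This bounds the eigenvalues of $\Phi$ on traceless matrices from above. They are at least
$-11/12$, because one of the $U_d$ is the identity. Hence
\[
\kappa\le\beta_0:=1-\frac1{48\,(104K)^2}.
\]

\subsection{The YES case}

Let $\ket\psi$ be annihilated by every $h_j$, and set all flags to zero. The unitaries in
items 1--3 fix $\ket\psi\ket\zero$ because the flags are zero. The checking layers fix it
because $h_j\ket\psi=0$ for all $j$. This completes the proof of Theorem~\ref{thm:depth}.

\subsection{Consequences}

At constant depth, the NO instances can be given nearly the optimal dependence of $\kappa$
on the degree.

\begin{corollary}
For every $\nu>0$ and $\beta\in(0,1)$ there is a degree $D=O_\nu(\beta^{-2-\nu})$ for which
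it is QMA-hard to decide whether $D$ nearest-neighbor circuits on a line, of depth depending
only on $\nu$ and $\beta$, have a common fixed vector or satisfy $\kappa\le\beta$.
\end{corollary}

\begin{proof}
The operator amplification theorem of \cite{JMRW22} provides a list of
$O_\nu(\beta^{-2-\nu})$ words over $\{1,\dots,24\}$ with the following property. If $24$
matrices of norm at most $1$ have an average of norm at most $\beta_0$, then the average of
their products along these words has norm at most $\beta$. The list does not depend on the
matrices or their dimension. Apply this to conjugation by the $U_d$ of
Theorem~\ref{thm:depth}, restricted to traceless matrices. Products of the $U_d$ retain any
common fixed vector.
\end{proof}

\begin{remark}
In the open-system model of \cite[Section 2.2]{BJLW12}, a list of involutions gives a master
equation whose generator is a constant multiple of $\Phi-\mathrm{id}$. By
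Theorem~\ref{thm:depth}, it is QMA-hard to decide whether such a chain has a pure stationary
state or relaxes in Frobenius norm at a rate bounded below independently of its length. This
holds even when every jump operator is a local layer. It does not give a quantum PCP
theorem, since a layer may act on the whole chain.
\end{remark}

\section{Conclusion}

At each degree $D\ge3$, the quantum non-expander problem passes from P to QMA-complete as
$\beta$ crosses $2\sqrt{D-1}/D$. Unless QMA $=$ coQMA, no efficient quantum verifier can
accept a certificate for every near-Ramanujan channel of degree three while rejecting every
channel that fixes a pure state. With a constant gap, the problem remains hard at depth one.

Three questions remain open. The first is whether Theorem~\ref{thm:main}(c) can be
derandomized. By Proposition~\ref{prop:plant}, a deterministic version of
Proposition~\ref{prop:rand} would suffice. The second is the complexity at exactly
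$\beta=\kappa_D$, which our NO instances miss by an exponentially small amount. The third is
whether the threshold $\kappa_D$ can be reached at constant depth.

\appendix
\section{Appendix}

\subsection{Ramanujan expanders on qubits}

Here we prove Proposition~\ref{prop:det}. Each Kraus operator will be a tensor product of
unitaries on logarithmically many qubits, which can be compiled by brute force.

Let $q=2^k$, let $b\ge4$ be a multiple of $2k$, and put $\F=\F_{2^b}$, so that
$\F_{q^2}\subseteq\F$. Let $G=\mathrm{SL}_2(\F)$. This is a nonabelian simple group,
isomorphic to $\mathrm{PGL}_2(\F)$. Call $\theta\in\F$ \emph{generating} if
$\F_q(\theta)=\F$. For such a $\theta$, and for each of the $q+1$ elements
$\omega\in\F_{q^2}$ with $\omega^{q+1}=1$, define the involution
\[
s_\omega(\theta)=\frac1{\sqrt{1+\theta}}
\begin{pmatrix}1&\omega\\ \omega^{-1}\theta&1\end{pmatrix}\in G.
\]

\begin{theorem}[Morgenstern, Drinfeld]\label{thm:morg}
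\leavevmode
\begin{enumerate}
\item[(i)] If $\theta$ is generating, the $q+1$ matrices $s_\omega(\theta)$ generate $G$.
\item[(ii)] Let $\theta_1,\dots,\theta_t$ be generating, with distinct minimal polynomials
over $\F_q$. Put $s_\omega=(s_\omega(\theta_1),\dots,s_\omega(\theta_t))\in G^t$. In the
Cayley graph of the group generated by the $s_\omega$, every adjacency eigenvalue is
$\pm(q+1)$ or has absolute value at most $2\sqrt q$.
\end{enumerate}
\end{theorem}

Part (i) and the case $t=1$ of part (ii) are Morgenstern's construction for even $q$
\cite[Section 5]{Mor94}. Since we use a composite modulus, we recall why (ii) holds for all
$t$. Consider the quaternion algebra over $\F_q(u)$ generated by $\F_{q^2}$ and an element
$\mathbf j$ with $\mathbf j^2=u$ and $\mathbf ja=a^q\mathbf j$. Modulo scalars, the elements
$1+\omega\mathbf j$ generate a congruence arithmetic group $\Gamma$ that acts simply
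transitively on the vertices of the $(q+1)$-regular tree at the place $u=1$. See
\cite[Sections 3--4]{LSV05b}, where $\mathbf j=z^{-1}$ and $u=1/(1+y)$. The substitution
\[
u\mapsto\theta_i,\qquad
a\mapsto\begin{pmatrix}a&0\\0&a^q\end{pmatrix},\qquad
\mathbf j\mapsto\begin{pmatrix}0&1\\ \theta_i&0\end{pmatrix}
\]
is reduction modulo the minimal polynomial of $\theta_i$. It sends $1+\omega\mathbf j$ to
$s_\omega(\theta_i)$, up to a scalar. The graph in (ii) is therefore the quotient of the
tree by a congruence subgroup of $\Gamma$. Every such quotient satisfies the stated
eigenvalue bound, by Drinfeld's theorem \cite{Dri88} and the Jacquet--Langlands
correspondence for quaternion algebras \cite{Mor94,LSV05a}.

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Given $t$, take the least admissible $b$ with $2^b\ge2bt$. Then $2^b=\mathrm{poly}(t)$, so
we can enumerate $\F$. Fix $\omega_0\ne1$ with $\omega_0^{q+1}=1$, and let
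\[
\tau(\theta)=\Tr\big[s_1(\theta)s_{\omega_0}(\theta)\big]
=(\omega_0+\omega_0^{-1})\frac{\theta}{1+\theta}.
\]
The coefficient $\omega_0+\omega_0^{-1}$ is a nonzero element of $\F_q$, so $\tau$ is
injective. At least $2^b-2^{b/2+1}\ge2^{b-1}$ elements of $\F$ are generating, and each
Galois orbit over $\F_2$ has at most $b$ elements. A greedy search therefore finds
generating elements $\theta_1,\dots,\theta_t$ whose values $\tau(\theta_i)$ lie in distinct
orbits. In particular, their minimal polynomials over $\F_q$ are distinct.

We claim that the $s_\omega$ generate all of $G^t$. By Theorem~\ref{thm:morg}(i), the group
they generate projects onto each factor. By Hall's lemma \cite{Hall36}, such a subgroup of a
power of a nonabelian simple group is the whole power, unless two of the projections differ
by an automorphism of $G$. Every automorphism of $G$ is an inner automorphism composed with
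a field automorphism, so it preserves the Galois orbit of the trace. Our choice of the
$\theta_i$ excludes this, and the claim follows.

The Cayley graph of $G^t$ is thus connected. It is not bipartite, because $G^t$ has no
subgroup of index two. By Theorem~\ref{thm:morg}(ii), the average of the $s_\omega$ has norm
at most $2\sqrt q/(q+1)=\kappa_D$ in every nontrivial irreducible representation of $G^t$.

The group $G$ acts doubly transitively on the $2^b+1$ points of the projective line. The
functions with sum zero therefore form an irreducible representation $\mathrm{St}$, the
Steinberg representation, of dimension exactly $2^b$. Fix an explicit orthonormal basis of
it, and set
\[
W_\omega=\mathrm{St}(s_\omega(\theta_1))\otimes\cdots\otimes\mathrm{St}(s_\omega(\theta_t)).
\]
These are $D=q+1$ unitaries on $m=bt$ qubits. We now apply Harrow's argument \cite{Har08}.
The representation $\mathrm{St}^{\otimes t}$ of $G^t$ is irreducible. By Schur's lemma, its
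conjugation action on traceless matrices contains only nontrivial irreducible
representations. Hence the $W_\omega$ have $\kappa\le\kappa_D$.

Each tensor factor is an explicit unitary on $b$ qubits. It can be decomposed into CNOT and
single-qubit gates without work qubits \cite{BBC95}. The Solovay--Kitaev algorithm
\cite{KSV02} then approximates it over $\calG$, up to a phase, to within $\varepsilon/(2t)$.
This takes time $\mathrm{poly}(2^b,\log(t/\varepsilon))$. By Eq.~\eqref{eq:lip}, the
resulting circuits have $\kappa\le\kappa_D+\varepsilon$.
\end{proof}

\begin{remark}
The same construction gives deterministic hardness at every degree $D\ge3$, with the loss of
a constant factor. Write $D=\sum_i(2^{k_i}+1)+D'$ greedily, with distinct $k_i\ge1$ and
$0\le D'\le2$. Build an expander for each summand, using the same $t$ and $b$ for all, and
append $D'$ identity operators. Before compilation, the combined channel has
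\[
\kappa\le\frac1D\Big(D'+2\sum_i2^{k_i/2}\Big)<\min\Big(1,\frac8{\sqrt D}\Big).
\]
Section~\ref{sec:hard} then applies to every $\beta$ between the middle expression and $1$.
\end{remark}

\subsection{Near-Ramanujan expanders from random circuits}

Proposition~\ref{prop:rand} follows from the standard passage from Haar measure to
approximate designs. We use three known facts.
\begin{enumerate}
\item For independent Haar-random $U_1,\dots,U_D\in\mathrm U(N)$, we have
$\kappa\to\kappa_D$ in probability as $N\to\infty$. Indeed, the operators
$U_d\otimes\overline U_d$, restricted to traceless matrices, converge strongly to free Haar
unitaries \cite{BC24}. A sum of $D$ free Haar unitaries has norm $2\sqrt{D-1}$ \cite{AO76}.
The version with adjoint pairs is due to Hastings \cite{Has07}.
\item Let a real function on $\mathrm U(N)^D$ be $2$-Lipschitz for the $\ell_2$-sum of the
Frobenius distances. Under Haar measure, it exceeds its mean by $a>0$ with probability at
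most $e^{-cNa^2}$, where $c>0$ is an absolute constant \cite{MM13}.
\item Let $U$ be a product of $\mathrm{poly}(m,t,\log(1/\zeta))$ independent Haar-random
two-qubit gates at random neighboring positions on $m$ qubits. Then, for all $j\le t$, the
matrix $\E[U^{\otimes j}\otimes\overline U^{\otimes j}]$ is within $\zeta$ of its Haar value
in operator norm \cite{BHH16}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:rand}]
We may assume that $\kappa_D+\varepsilon<1$. Put $N=2^m$, $\lambda=\kappa_D+\varepsilon/4$
and $\ell=c_1m$, where $c_1$ is an integer constant chosen below. Let
\[
\Xi=\Tr\big[(\Phi^\dagger\Phi)^\ell\big]-1,\qquad\text{so that}\qquad
\kappa^{2\ell}\le\Xi\le N^2\kappa^{2\ell}.
\]
By Eq.~\eqref{eq:lip} and the first two facts, Haar-random unitaries have $\kappa>\lambda$
with probability $e^{-\Omega(N)}$. Since $\lambda^{2\ell}=N^{-O(1)}$, it follows that
$\E_{\mathrm{Haar}}\,\Xi\le2N^2\lambda^{2\ell}$ for large $m$.

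Now draw the $U_d$ independently as in the third fact, with $t=2\ell$ and
$\zeta=\lambda^{2\ell}N^{-4\ell}/D$. As $\log(1/\zeta)=O(m^2)$, the circuits have polynomial
size. By Eq.~\eqref{eq:trace}, $\Xi+1$ is an average of sums of $N^{4\ell}$ monomials. Each
monomial is a product, over $d$, of one entry of
$U_d^{\otimes j_d}\otimes\overline U_d^{\otimes j_d}$ with $j_d\le2\ell$. By independence,
its expectation is within $D\zeta$ of the Haar value. Hence $\E\,\Xi\le3N^2\lambda^{2\ell}$,
and Markov's inequality gives
\[
\Pr\big[\kappa>\lambda+\varepsilon/4\big]
\le3N^2\Big(\frac{\lambda}{\lambda+\varepsilon/4}\Big)^{2\ell}\le2^{-m-1}
\]
when $c_1$ is large enough.

Finally, let $M$ be the number of gates in each circuit. The algorithm samples each gate to
finite precision and compiles it over $\calG$. With polynomially many random bits, the
compiled gates can be coupled to exact Haar gates so that all of them are within
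$\varepsilon/(4M)$, up to phase, except with probability $2^{-m-1}$. By Eq.~\eqref{eq:lip},
this changes $\kappa$ by at most $\varepsilon/2$. So $\kappa\le\kappa_D+\varepsilon$ with
probability at least $1-2^{-m}$.
\end{proof}

\end{document}
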